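\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{prop}{section}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\N}{\nabla}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fD}{\mathfrak D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\en}{\mathsf e}
\newcommand{\IP}[1]{\langle #1\rangle}
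\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Blowdown limits of generalized Ricci flow]{Blowdown limits of generalized Ricci flow on principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a monotone expander entropy for invariant generalized Ricci flows on twisted principal bundles with arbitrary structure group, bundle curvature and torsion. We deduce that every blowdown limit is an expanding soliton, and we determine the structure of these limits when the group is nilpotent.
\end{abstract}


\maketitle

\section{Introduction}

A metric $\bar g$ and a closed three-form $H$ evolve by \emph{generalized Ricci flow} when
\begin{equation}\label{f:GRF}
\partial_t \bar g=-2\Rc+\tfrac12H^2,\qquad \partial_tH=-dd^*H,
\end{equation}
where $H^2(x,y)=(i_xH,i_yH)$. This system contains Ricci flow and, up to diffeomorphisms, pluriclosed flow. We refer to \cite{GFS} for background.

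Immortal solutions often collapse, and collapsed limits acquire local symmetry. One is thus led to invariant solutions on a twisted principal $\GG$-bundle $P\to M$, and to their \emph{blowdown limits}, the limits of $s_i^{-1}(\bar g,H)(s_it)$ with $s_i\to\infty$. These are expected to be expanding solitons. Lott \cite{Lott} proved this for Ricci flow with $\GG$ abelian, using an entropy defined on the base. Gindi and Streets \cite[Theorem 1.1, \S5]{GS1} extended his result to (\ref{f:GRF}), assuming that $\GG$ is abelian and that $H$ vanishes on the fibers. They also classified the unrescaled limits with exact torsion for abelian $\GG$. The restrictions on blowdowns arise because the Lie bracket and the vertical part of $H$ enter the derivative of their entropy with the wrong sign.

Several further cases have been settled since. Four-dimensional flows with nilpotent symmetry over a circle are treated in \cite{GS2}. For Ricci flow with $\GG$ nilpotent and \emph{zero bundle curvature}, Gindi \cite{Gindi} showed that blowdown limits solve the harmonic-Einstein equations, and that they are solitons if $\GG$ is the three-dimensional Heisenberg group. For Ricci flow with $\GG$ nilpotent and $M=S^1$, Wood \cite{Wood} proved that some sequence of blowdowns converges to a solvsoliton. When $M$ is a point, the Ricci flow case is due to B\"ohm and Lafuente \cite{BL1}, and Fusi, Lafuente and Stanfield \cite{FLS} treat (\ref{f:GRF}) on groups with positive semidefinite Killing form. Our main theorem places no condition on the group, the torsion, the bundle curvature or the dimension. Limits are taken in the sense of Definition \ref{d:conv}, which includes the notion of \cite{GS1} and also allows the group to degenerate.

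\begin{thm}\label{t:main}
Let $\GG$ be any Lie group, $P\to M$ a twisted principal $\GG$-bundle over a closed manifold, and $(\bar g_t,H_t)$ an invariant solution of (\ref{f:GRF}) on $[0,\infty)$.
\begin{enumerate}
\item[1)] Every limit $(\bar g_\infty,H_\infty)$ of time translates which has compact base is a steady soliton: at each time there is a closed invariant one-form $\theta$ with
\begin{equation}\label{f:steady}
\Rc-\tfrac14H_\infty^2+\N\theta=0,\qquad d^*H_\infty+i_\theta H_\infty=0.
\end{equation}
If $H_\infty$ is the differential of an invariant two-form, then $H_\infty=0$ and $\bar g_\infty$ is static and Ricci flat. If in addition $\GG$ is nilpotent, then the limit has abelian symmetry and is locally the product of a flat fiber and a Ricci flat base.
\item[2)] Every blowdown limit $(\bar g_\infty,H_\infty)$, with compact or noncompact base, is an expanding soliton. Precisely, at each time there are a closed invariant one-form $\theta$ and a symmetric invariant endomorphism $\Lambda$ with vertical values, which is a derivation of the bracket of invariant vector fields, such that
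\begin{equation}\label{f:expander}
\begin{gathered}
\Rc-\tfrac14H_\infty^2+\N\theta+\tfrac1{2t}\,\bar g_\infty\big((1-\Lambda)\cdot,\cdot\big)=0,\qquad d^*H_\infty+i_\theta H_\infty=0,\\
H_\infty(\Lambda\cdot,\cdot,\cdot)+H_\infty(\cdot,\Lambda\cdot,\cdot)+H_\infty(\cdot,\cdot,\Lambda\cdot)=2H_\infty .
\end{gathered}
\end{equation}
\end{enumerate}
\end{thm}

Remark \ref{r:selfsimilar} explains why (\ref{f:expander}) expresses self-similarity. For nilpotent groups, which are the ones produced by collapse, the limits are much more rigid. We write $\bar g_\infty=G\oplus g$ for the fiber and base metrics, $D$ for the connection on the adjoint bundle, and $F$ for the bundle curvature.

\begin{cor}\label{c:main}
In part 2) of Theorem \ref{t:main}, suppose that $\GG$ is nilpotent and that the base $(M_\infty,g)$ is complete. Then the following hold.
\begin{enumerate}
\item[1)] $F=0$, and $H_\infty$ is purely vertical and $D$-parallel.
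\item[2)] The base has finite volume, and
\begin{equation}\label{f:HE}
\tr_g\big(D^2G-DG\,G^{-1}DG\big)=0,\qquad \Rc_g-\tfrac14\tr\big(G^{-1}DG\otimes G^{-1}DG\big)+\tfrac1{2t}g=0.
\end{equation}
If the adjoint bundle has a parallel volume density, then $\det G$ is constant.
\item[3)] Every fiber is a generalized nilsoliton with harmonic torsion, that is, it solves (\ref{f:expander}) with $\theta=0$. Moreover
\[
\tfrac14\big|[\,,]\big|^2+\tfrac1{12}|H_\infty|^2=\frac at,
\]
where $a\geq0$ depends only on the Lie algebra $\fg$ of $\GG$ and the class of $H_0|_{\fg}$ in $H^3(\fg)$. It vanishes exactly when $\fg$ is abelian and $H_0|_\fg=0$.
\end{enumerate}
\end{cor}

The case $a=0$ recovers part 2) of \cite[Theorem 1.1]{GS1}. If $\fg=\mathbb R^3$ and $H_0|_\fg\neq0$, as on the Inoue surfaces which appear in \cite{GS1} as an obstruction to that result, then $a=\frac16$, $\Lambda=\frac23$ on the fibers, and $|H_\infty|^2=2/t$. For $H=0$, solitons of the kind in Corollary \ref{c:main} are studied by Lafuente and Thompson \cite{LT}. Harmonicity of the torsion of generalized nilsolitons was proved in \cite{CCZ,FLS}. As in \cite{GS1,Gindi}, the existence of the limit is a hypothesis, and we do not treat sequences along which the base itself collapses.

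The proof rests on a new entropy. It descends from the functionals of Perelman \cite{Perelman} and Feldman, Ilmanen and Ni \cite{FIN}, and their extensions \cite{OSW,Streets,Lott,GS1}. The Lie bracket and the vertical torsion combine into a bracket on $\fg\oplus\fg^*$, whose moment map geometry was exploited in \cite{FLS}. We use the optimal destabilizing filtration of this bracket, in the sense of Kempf \cite{Kempf} and Ness \cite{Ness}. Its weights turn out to lie in $[-1,1]$, so it extends to the whole Courant algebroid, with weights $1$ and $-1$ on $TM$ and $T^*M$. Rescaling a frame by these weights gives an inequality which controls the bracket, the torsion and the bundle curvature together. The associated weighted determinant is an analogue of the $\beta$-volume of B\"ohm and Lafuente \cite{BL1,BL2}, and the inequality plays the role of their Ricci curvature estimate. We correct the entropy by this determinant, and by one further bounded term which makes the limiting symmetry come from a vector field.

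The paper is organized as follows. In \S\ref{s:geom} we express the weighted scalar curvature in Courant algebroid frames. In \S\ref{s:filt} we construct the filtration, and in \S\ref{s:energy} we prove the monotonicity formulas. Theorem \ref{t:main} and Corollary \ref{c:main} are proved in \S\ref{s:rigid}.

\section{Geometry of invariant metrics on principal bundles}\label{s:geom}

\subsection{Setup}

Let $M$ be connected, $n=\dim M$ and $k=\dim\GG$. Invariant vector fields on $P$ are the sections of a transitive Lie algebroid $\rho:\EE\to TM$, and invariant tensors are tensors on $\EE$. The kernel of $\rho$ is the adjoint bundle $\fG$. From now on $\EE$ may be any transitive Lie algebroid. Over a ball in $M$ it is isomorphic to the algebroid of a trivial principal bundle \cite[Chapter 8]{Mackenzie}, so (\ref{f:GRF}) makes sense and all local identities of Riemannian geometry apply. A metric $\bar g$ gives splittings $\EE=\fG\oplus TM$ and $\bar g=G\oplus g$. For horizontal $x,y$ we have $D_x=[x,\cdot]$ on $\fG$ and $F(x,y)=-[x,y]^{\fG}$. Inner products $(\cdot,\cdot)$ and norms of tensors are full sums over all indices.

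By a \emph{density} we mean a smooth positive measure $m=e^{-f}dV_g$ on $M$. For $x\in\Gamma(\EE)$ define $\dv_mx$ by $L_{\rho x}m=(\dv_mx)m$, and put
\[
\theta(x)=\dv x-\dv_mx,\qquad \dv x=\tr\N x.
\]
Both divergences satisfy $\dv(\varphi x)=\varphi\dv x+x\varphi$ and $\dv[x,y]=x\dv y-y\dv x$. Hence $\theta$ is a closed one-form, which we identify with the dual section of $\EE$. Explicitly, $\theta=df+\frac12\tr_GDG$ on $TM$ and $\theta=-\tr\ad$ on $\fG$. We set
\begin{gather*}
S=\Rc-\tfrac14H^2+\N\theta,\qquad \sigma=\tfrac12(d^*H+i_\theta H),\\
\RR=R-\tfrac1{12}|H|^2+2\dv\theta-|\theta|^2 .
\end{gather*}

\subsection{Courant algebroid structures}

Let $E=E_H$ be the bundle $\EE\oplus\EE^*$ with anchor $\rho(x+\xi)=\rho x$, and with pairing and bracket
\[
\IP{x+\xi,y+\eta}=\xi(y)+\eta(x),\qquad [x+\xi,y+\eta]=[x,y]+L_x\eta-i_yd\xi+i_yi_xH .
\]
We use the standard properties of this bracket (see \cite{GFS}). The anchor preserves brackets, $[e,\cdot]$ is a derivation of both the bracket and the pairing, and
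\begin{equation}\label{f:axioms}
[e,\varphi e']=\varphi[e,e']+(\rho(e)\varphi)e',\qquad [e,e']+[e',e]=d\IP{e,e'}.
\end{equation}

A \emph{generalized metric} is a positive definite metric $\bG=\IP{\jmath\,\cdot,\cdot}$ with $\jmath^2=1$. The basic example is $\bar g\oplus\bar g^{-1}$. For a two-form $w$, the map $x+\xi\mapsto x+\xi+i_xw$ is an isomorphism $E_{H+dw}\to E_H$ fixing $\EE^*$. It identifies the pair $(\bar g',H+dw)$ with the generalized metric $\bar g'(x,x)+|\xi-i_xw|^2_{\bar g'}$ on $E_H$, and every generalized metric arises in this way. A variation $\delta\bar g=v$, $\delta H=dw$ thus corresponds to the endomorphism $A=\bG^{-1}\delta\bG=A(v,w)$ with
\[
\bG\big(A(x+\xi),x+\xi\big)=v(x,x)-v(\xi^\sharp,\xi^\sharp)-2w(x,\xi^\sharp).
\]
These are exactly the endomorphisms which are symmetric for $\bG$ and skew for the pairing, and
\[
\tr\big(A(v,w)A(v',w')\big)=2(v,v')+2(w,w').
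\]
We write $\bS=A(S,\sigma)$.

The bundle $T^*M\subset\EE^*$ is the annihilator of $\ker\rho\subset E$ under the pairing. Put
\[
\fD=\ker\rho/T^*M=\fG\oplus\fG^*.
\]
The metric $\bG$ gives an orthogonal splitting $E=TM\oplus\fD\oplus T^*M$ and a generalized metric $\gamma=G\oplus G^{-1}$ on $\fD$. By (\ref{f:axioms}) each fiber of $\fD$ is a Lie algebra with an invariant pairing. Its three-form $c=\IP{[\cdot,\cdot],\cdot}$ is
\[
c(x+\xi,y+\eta,z+\nu)=H(x,y,z)+\nu([x,y])+\xi([y,z])+\eta([z,x]).
\]
Thus $|c|^2=3|[\,,]|^2+|H|_{\fG}|^2$. By Engel's theorem $\fD$ is nilpotent if $\fG$ is.

For horizontal $x$, the operator $[x,\cdot]$ induces a connection $D$ on $\fD$ which preserves the pairing and $c$. It is the connection induced from $\fG$, plus the term $\eta\mapsto H(x,\eta,\cdot)$ from $\fG$ to $\fG^*$. Its curvature is $\ad\Phi$, where
\[
\Phi(x,y)=-F(x,y)+H(x,y,\cdot)|_{\fG}
\]
is the $\fD$-component of $[x,y]$. In particular all fibers of $\fD$ are isomorphic to one Lie algebra with pairing, $\fd=\fg\oplus\fg^*$. Its isomorphism class depends only on $\fg$ and $[H|_\fg]\in H^3(\fg)$, and so does not change along (\ref{f:GRF}).

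\subsection{Scalar curvature}

Formulas like the next one are familiar in generalized geometry (cf.\ \cite{SV,SSV}). We include a proof.

\begin{prop}\label{p:frame}
Let $e_I$ be a local $\bG$-orthonormal frame of $E$ in which the pairing is constant. Put $c_{IJK}=\IP{[e_I,e_J],e_K}$, $\partial_I=\rho(e_I)$ and $d_I=\dv_m\partial_I$, and let $C_I$ be the matrix of $[e_I,\cdot]$ in this frame. Then $c_{IJK}$ is totally skew, and
\begin{equation}\label{f:frame}
\RR=-\tfrac1{12}\sum c_{IJK}^2-\tfrac14\sum\tr(C_I^2)-\sum\big(d_I^2+2\partial_Id_I\big).
\end{equation}
\end{prop}

\begin{proof}
Skew-symmetry holds because the pairing is constant in the frame. Let $x_i$ be an orthonormal frame of $\EE$, with $[x_i,x_j]=\sum C_{ijl}x_l$. Summing the identity $\Rc(x,x)=\dv\N_xx-x\dv x-\tr((\N x)^2)$ over the frame and using the Koszul formula gives
\[
R=-\tfrac14\sum C_{ijl}^2-\tfrac12\sum C_{ijl}C_{ilj}-\sum\big((\dv x_i)^2+2x_i\dv x_i\big).
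\]
Adding $2\dv\theta-|\theta|^2$ replaces $\dv$ by $\dv_m$ in the last sum. This proves (\ref{f:frame}) for the frame consisting of the $x_i$ and their duals.

The right side of (\ref{f:frame}) is invariant under constant orthogonal changes of frame, so we may assume $\IP{e_I,e_J}=\epsilon_I\delta_{IJ}$ with $\epsilon_I=\pm1$. It remains to check invariance under $\delta e_I=\sum\epsilon_J\lambda_{IJ}e_J$, where $\lambda$ is a skew matrix of functions and $\lambda_{IJ}=0$ unless $\epsilon_I=\epsilon_J$. The first two terms of (\ref{f:frame}) add up to
\[
-\tfrac1{12}\sum(1-\epsilon_I\epsilon_J-\epsilon_J\epsilon_K-\epsilon_K\epsilon_I)c_{IJK}^2 .
\]
By (\ref{f:axioms}), $\delta c_{IJK}$ is an infinitesimal rotation of $c$ plus $\partial_I\lambda_{JK}+\partial_J\lambda_{KI}+\partial_K\lambda_{IJ}$. Since $\sum_I\epsilon_Ic_{IJK}\partial_I=[\partial_J,\partial_K]$, these two terms vary by
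\[
\sum\epsilon_I\epsilon_Jc_{IJK}\partial_I\lambda_{JK}=2\sum\epsilon_J\partial_J\partial_K\lambda_{JK}.
\]
On the other hand $\delta d_I=\sum\epsilon_J(\lambda_{IJ}d_J+\partial_J\lambda_{IJ})$. By skew-symmetry of $\lambda$ this gives
\[
\delta\sum(d_I^2+2\partial_Id_I)=2\sum\epsilon_J\partial_I\partial_J\lambda_{IJ}.
\]
The two variations cancel in (\ref{f:frame}).
\end{proof}

Let $X=O(k,k)/(O(k)\times O(k))$ be the space of generalized metrics on $\fd$. We describe tangent vectors by $A=\gamma^{-1}\delta\gamma$ and use the metric $g_X(A,A)=\frac18\tr A^2$. It is complete and nonpositively curved, with geodesics $\gamma(e^{sA}\cdot,\cdot)$. Define
\[
V(\gamma)=\tfrac1{12}|c|_\gamma^2+\tfrac14\tr_\gamma(\text{Killing form of }\fd).
\]
The next formula is the usual reduced action (cf.\ \cite{KM,GS1}).

\begin{cor}\label{c:reduced}
Suppose $\bG=g\oplus\gamma\oplus g^{-1}$ in an isotropic splitting $E=TM\oplus\fD\oplus T^*M$. Let $h=\IP{[\cdot,\cdot],\cdot}|_{TM}$ be the horizontal part of the torsion. Then $\RR=2\Delta_g f-|\N f|^2+\RR_0$, where
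\[
\RR_0=R_g-\tfrac1{12}|h|^2-\tfrac14|\Phi|^2-|D\gamma|_{g_X}^2-V .
\]
\end{cor}

\begin{proof}
Use a frame adapted to the splitting, with horizontal part $x_\alpha$, and let $\omega_\alpha$ be the matrix of $D_{x_\alpha}$ on $\fD$. The components $c_{IJK}$ are those of $h$, $\Phi$, $\omega_\alpha$ and $c$, together with the structure functions of the base. Each $C_I$ preserves $T^*M\subset\ker\rho$, so $\tr C_I^2$ is computed from the three diagonal blocks. The terms from the base give $R_g+2\Delta_g f-|\N f|^2$. The connection contributes $-\frac14\sum(|\omega_\alpha|^2+\tr\omega_\alpha^2)=-\frac18\sum|\omega_\alpha+\omega_\alpha^T|^2=-|D\gamma|^2_{g_X}$. The other terms are as stated.
\end{proof}

\section{The canonical filtration}\label{s:filt}

\subsection{Filtration of the fiber}

A basis $e_{\pm1},\dots,e_{\pm k}$ of $\fd$ is \emph{hyperbolic} if $\IP{e_I,e_J}=\delta_{I,-J}$. Real \emph{weights} $b_I=-b_{-I}$ then define a filtration $\fd_r=\operatorname{span}\{e_I:b_I\le r\}$, to which we say the basis is \emph{adapted}. All our filtrations are of this form, so that $\fd_r^\perp=\fd_{<-r}$. The \emph{norm} of the filtration is $(\sum b_I^2)^{1/2}$. We call it \emph{admissible} if
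\begin{equation}\label{f:adm}
c_{IJK}=0\quad\text{whenever}\quad b_I+b_J+b_K<1 .
\end{equation}
Neither notion depends on the adapted basis. The first two propositions below are instances of the theory of \cite{Kempf,Ness}, apart from the bound on the weights. We give direct proofs.

\begin{prop}\label{p:kempf}
There is a unique admissible filtration of least norm. It is preserved by all automorphisms of $(\fd,\IP{\cdot,\cdot})$, it consists of ideals, and its weights satisfy $|b_I|\le1$.
\end{prop}

\begin{proof}
The weights $1$ on $\fg$ and $-1$ on $\fg^*$ are admissible. For a fixed hyperbolic basis the admissible weights form a closed convex polyhedron, which depends only on which $c_{IJK}$ vanish. Only finitely many polyhedra occur, so the least norm is attained. Any two filtrations have a common adapted basis, because two isotropic flags lie in a common apartment \cite[Chapter 6]{AB}. Uniqueness now follows from strict convexity of the norm.

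By uniqueness the filtration is preserved by automorphisms, in particular by each $\exp(\ad e)$. Thus every $\fd_r$ is an ideal. It follows that if $c_{IJK}\ne0$, then any two of $b_I,b_J,b_K$ have nonnegative sum. Let $b'_I$ be the point of $[-1,1]$ closest to $b_I$. Suppose $c_{IJK}\neq0$ and $b_I\ge b_J\ge b_K$. Either $b_I\le1$, and none of the three weights changes, or $b_I'=1$ and $b'_J+b'_K\ge0$. Hence $b'$ is admissible, and minimality forces $b'=b$.
\end{proof}

We call this the \emph{canonical filtration} and put $a=\frac14\sum b_I^2$. Note that $a=0$ if and only if $c=0$.

Given $\gamma\in X$, let $B=B_\gamma$ act as $r$ on the $\gamma$-orthogonal complement of $\fd_{<r}$ in $\fd_r$. The involution $\jmath$ exchanges the eigenspaces for $r$ and $-r$. Hence there is a $\gamma$-orthonormal adapted basis with $Be_I=b_Ie_I$, and $B$ is a tangent vector to $X$ at $\gamma$. Define, up to an additive constant,
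\[
\beta(\gamma)=\tfrac14\sum_r r\log\det\big(\gamma\text{ on }\fd_r/\fd_{<r}\big),
\qquad\text{so that}\qquad d\beta(A)=\tfrac14\tr(B_\gamma A).
\]
For a fixed $B=B_{\gamma_0}$, let $X_B=\{\gamma_0(e^A\cdot,\cdot):AB=BA\}$. This is the totally geodesic submanifold on which $B_\gamma=B$, and $\beta$ is affine on it.

\begin{prop}\label{p:ness}
If $c\neq0$, then $\beta+a\log|c|^2$ is bounded below on $X$.
\end{prop}

\begin{proof}
Fix $\gamma_0$ and $B=B_{\gamma_0}$, and use them to identify $\fd$ with $\bigoplus\fd_r/\fd_{<r}$. By (\ref{f:adm}), the components of $c$ with $b_I+b_J+b_K=1$ define intrinsically a three-form $c_0$ on this graded space. Each $\gamma\in X$ induces a metric $\gamma'\in X_B$ on it, with $\beta(\gamma')=\beta(\gamma)$ and $|c_0|_{\gamma'}\le|c|_\gamma$. So it suffices to bound
\[
\psi=\beta+a\log|c_0|^2
\]
from below on $X_B$. Replacing $A$ by $A+sB$ adds $as$ to $\beta$ and multiplies $|c_0|^2$ by $e^{-s}$. We may therefore restrict to $\tr AB=0$, where $\beta$ is constant.

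Suppose that $|c_0|\to0$ along a sequence $A_j$ of such endomorphisms. Diagonalize $A_j$ and $B$ in $\gamma_0$-orthonormal adapted bases $e_I^j$, and let $q^j_I=-q^j_{-I}$ be the eigenvalues of $A_j$. We may assume $e^j_I\to e_I$. Then
\[
\sum e^{-(q^j_I+q^j_J+q^j_K)}\,c_0(e^j_I,e^j_J,e^j_K)^2\to0 .
\]
So for one large $j$ and some $\delta>0$, the weights $q=q^j$ satisfy $q_I+q_J+q_K\ge\delta$ whenever $c_0(e_I,e_J,e_K)\ne0$. All other nonzero components of $c$ in the basis $e_I$ have $b_I+b_J+b_K>1$. Hence $(b+\varepsilon q)/(1+\varepsilon\delta)$ is admissible for small $\varepsilon>0$. Since $b\ne0$ and $\sum b_Iq_I=0$, its norm is smaller than that of $b$ for small $\varepsilon$. This is a contradiction.
\end{proof}

We fix the constant in $\beta$ by requiring $\inf_X(\beta+a\log|c|^2)=0$, and we put $\beta=0$ if $c=0$. With this normalization $\beta$ is preserved by all isomorphisms. Reading the right side as zero when $c=0$, we have
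\begin{equation}\label{f:betabound}
-\beta+a\log t\le a\log(t|c|^2)\qquad\text{for all }t>0.
\end{equation}

\begin{prop}\label{p:strict}
If $\fd$ is nilpotent, then $|b_I|<1$ for all $I$.
\end{prop}

\begin{proof}
We may assume $c\ne0$, and we keep the notation of the last proof. The form $c_0$ is a limit of rescaled conjugates of $c$, so it defines a nilpotent Lie bracket. Since $\psi$ is bounded below on the complete manifold $X_B$, there are $\gamma_j\in X_B$ at which $|d\psi|\to0$. Move $\gamma_j$ to $\gamma_0$ by an isometry of the pairing which commutes with $B$, scale the image of $c_0$ to unit norm, and pass to a limit. We obtain a nilpotent bracket $c'$, whose nonzero components have total weight one, such that
\begin{equation}\label{f:crit}
\tfrac14\tr(BA)=a\,(A\cdot c',c')\qquad\text{for all }A\in T_{\gamma_0}X_B .
\end{equation}
Here $A\cdot c'=c'(A\cdot,\cdot,\cdot)+c'(\cdot,A\cdot,\cdot)+c'(\cdot,\cdot,A\cdot)$.

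Suppose $Be=e$ with $|e|=1$, and let $N=\ad_{c'}e$. Then $N$ commutes with $B$, and $N\cdot c'=0$. Taking $A=[N,N^T]$ in (\ref{f:crit}) gives $|N^T\cdot c'|^2=|N\cdot c'|^2=0$, so $N^T$ is a derivation. Hence $[N^T,N]=\ad_{c'}(N^Te)$ is both symmetric and nilpotent, and so vanishes. Thus $N$ is normal and nilpotent, that is, $N=0$. Now let $A$ be $1$ on $e$, $-1$ on $\jmath e$, and zero on their orthogonal complement. The left side of (\ref{f:crit}) is $\frac12$, and the right side is $-3a|c'(\jmath e,\cdot,\cdot)|^2\le0$. This is a contradiction.
\end{proof}

\subsection{Filtration of the Courant algebroid}

Apply these constructions in each fiber of $\fD$. Parallel transport by $D$ is an isomorphism, so we obtain smooth parallel bundles of ideals $\fD_r$, and a smooth function $\beta=\beta(\gamma)$ on $M$. Let $E_r$ be zero for $r<-1$, the preimage of $\fD_r$ in $\ker\rho$ for $-1\le r<1$, and $E$ for $r\ge1$. This filtration does not depend on $\bG$, and every $[e,\cdot]$ preserves $\Gamma(E_r)$.

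Because $|b_I|\le1$, the grading operator of this filtration with respect to $\bG$ is
\[
B=1\oplus B_\gamma\oplus(-1)\quad\text{on}\quad TM\oplus\fD\oplus T^*M,\qquad |B|^2=2n+4a .
\]
Let $e_I$ be a local orthonormal hyperbolic frame of $E$ with $Be_I=b_Ie_I$. Then (\ref{f:adm}) holds on all of $E$. Indeed, suppose $b_I+b_J+b_K<1$. If one weight, say $b_I$, equals $1$, then $[e_I,e_J]\in E_{b_J}$ pairs to zero with $e_K$. Otherwise all three sections lie in $\ker\rho$, and (\ref{f:adm}) for $\fd$ applies. It follows that
\[
\QQ:=\tfrac1{12}\sum(b_I+b_J+b_K-1)\,c_{IJK}^2\ge0 .
\]

This quantity measures the failure of $W=1-B$ to be a derivation. Put
\[
\TT(e,e')=W[e,e']-[We,e']-[e,We'] .
\]
This is a tensor by (\ref{f:axioms}), since $\rho W=0$, $W=2$ on $T^*M$, and $B$ is skew for the pairing. In the frame above,
\begin{equation}\label{f:T}
\IP{\TT(e_I,e_J),e_K}=(b_I+b_J+b_K-1)c_{IJK}.
\end{equation}
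Hence $\QQ$ is independent of the frame, and $|\TT|^2\le24\QQ$.

\begin{prop}\label{p:scaling}
Let $\bG_s=\bG(e^{sB}\cdot,\cdot)$ and keep $m$ fixed. Then $\RR+\frac{d}{ds}\big|_{s=0}\RR(\bG_s)=\QQ$.
\end{prop}

\begin{proof}
We apply Proposition \ref{p:frame} to the $\bG_s$-orthonormal hyperbolic frame $e^{-sb_I/2}e_I$. Since $\partial_I=0$ unless $b_I=1$, the last sum in (\ref{f:frame}) is multiplied by $e^{-s}$. By (\ref{f:adm}), $C_I$ maps $e_J$ into the span of those $e_L$ with $b_L\le b_J+b_I-1$. If $b_I<1$, then $C_I$ is therefore nilpotent and $\tr C_I^2=0$. If $b_I=1$, then $C_I$ is replaced by a conjugate of $e^{-s/2}C_I$. So the second sum is also multiplied by $e^{-s}$. Hence
\[
e^s\RR(\bG_s)=\RR+\tfrac1{12}\sum\big(1-e^{-s(b_I+b_J+b_K-1)}\big)c_{IJK}^2,
\]
and we differentiate at $s=0$.
\end{proof}

\section{Energy and entropy functionals}\label{s:energy}

In this section $M$ is closed and all densities have mass one.

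\subsection{Conjugate heat equation}

Along a solution of (\ref{f:GRF}), the \emph{conjugate heat equation} is
\begin{equation}\label{f:conj}
\partial_tm=L_{\rho\theta}m .
\end{equation}
For $m=u\,dV_g$ it reads $\partial_t(u\,dV_g)=\dv_g(-\N u+\frac12u\tr_GDG)\,dV_g$. This is a linear backward parabolic equation. It can be solved backward from any density, and it preserves positivity and mass.

The time-dependent section $-\theta$ generates automorphisms of $\EE$. After pulling back by them we have $\partial_t\bar g=-2S$, $\partial_tH=-2d\sigma$ and $\partial_tm=0$. The flow is then a family of generalized metrics on one Courant algebroid $E$, with
\begin{equation}\label{f:gauge}
\bG^{-1}\partial_t\bG=-2\bS,\qquad\partial_tm=0 .
\end{equation}
The subbundles $\EE^*$ and $E_r$ are fixed in time. Our functionals are invariant under the isomorphisms just used, so we may compute their derivatives from (\ref{f:gauge}).

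\subsection{Energy functional}

Define
\[
\FF=\int_M\RR\,m=\int_M\big(|\N f|^2+\RR_0\big)\,m .
\]

\begin{prop}\label{p:F}
For a variation $A=\bG^{-1}\delta\bG$ with $m$ fixed,
\begin{equation}\label{f:variations}
\int_M\delta\RR\,m=-\tfrac12\int_M\tr(\bS A)\,m,\qquad\delta(f+\beta)=\tfrac14\tr(BA).
\end{equation}
The first formula also holds on a noncompact base if $A$ has compact support. Furthermore
\begin{equation}\label{f:key}
\FF-\tfrac12\int_M\tr(B\bS)\,m=\int_M\QQ\,m,
\end{equation}
and along (\ref{f:GRF}) and (\ref{f:conj}) we have $\frac{d}{dt}\FF=\int_M|\bS|^2m$.
\end{prop}

\begin{proof}
Let $A=A(v,w)$. Since $m$ is fixed, $\delta\theta=\frac12d\tr v$. The usual pointwise variation formulas, as in \cite{Perelman,OSW}, give
\[
\delta\RR=-(v,S)-(w,\sigma)+\dv_mx,\qquad x_i=\N_jv_{ij}-v_{ij}\theta_j-\tfrac12H_{ijl}w_{jl}.
\]
The divergence integrates to zero, which proves the first formula. For the second, the blocks $TM$ and $T^*M$ contribute $\frac12\tr_g\delta g=\delta f$ to $\frac14\tr(BA)$, and the block $\fD$ contributes $\delta\beta$. Taking $A=B$ and using Proposition \ref{p:scaling} gives (\ref{f:key}). Taking $A=-2\bS$ gives the last claim.
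\end{proof}

\subsection{Expander entropy}

Let $p$ be the $\bG$-orthogonal projection of $E$ onto $\EE^*$, and put
\[
\zeta=\tr(pB),\qquad Z=(1-p)Bp,\qquad\bT=\bS+\frac{B}{2t}.
\]
Thus $|\zeta|\le n+k$, and $Z=0$ exactly when $B$ preserves $\EE^*$.

\begin{defn}
The \emph{expander entropy} is
\[
\WW_+(\bar g,H,m,t)=\int_M\Big\{t\RR-f-\beta+\big(\tfrac n2+a\big)\log t+\tfrac1{16}\zeta\Big\}\,m .
\]
\end{defn}

When $c=0$, this is the functional of \cite{GS1} up to an additive constant. It is unchanged when $(\bar g,H,t)$ is divided by a constant $s>0$. Indeed, the map $x+\xi\mapsto x+\xi/s$ from $E_H$ to $E_{H/s}$ preserves brackets and divides both the pairing and $\bG$ by $s$. So it preserves $B$ and $p$, while $|c|^2$ is multiplied by $s$ and $\beta$ decreases by $a\log s$.

\begin{thm}\label{t:mono}
Along (\ref{f:GRF}) and (\ref{f:conj}),
\[
\frac{d}{dt}\WW_+\ge\int_M\Big\{\frac t2\,|\bT|^2+\QQ+\frac1{32t}\,|Z|^2\Big\}\,m\ \ge 0.
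\]
\end{thm}

\begin{proof}
We work with (\ref{f:gauge}). By Proposition \ref{p:F} and $|B|^2=2n+4a$, the derivative of the terms other than $\zeta$ is
\begin{equation}\label{f:mainpart}
\int_M\Big\{\RR+t|\bS|^2+\tfrac12\tr(B\bS)+\frac{|B|^2}{4t}\Big\}m=\int_M\big\{t|\bT|^2+\QQ\big\}\,m .
\end{equation}

It remains to treat $\zeta$. Under a variation $A$, the orthogonal projection $\pi$ onto a fixed subspace varies by $\pi A(1-\pi)$. This applies to $p$ and to the projections $p_r$ onto $E_r$. Since $B=1-\int_{-1}^1p_r\,dr$, in an eigenframe of $B$ we get
\[
\delta\zeta=\tr(AZ)-\sum_{I,J}(b_J-b_I)_+A_{IJ}\,p_{IJ}.
\]
Now take $A=-2\bS=B/t-2\bT$. We have $\tr(BZ)=|Z|^2$, and $B$ does not contribute to the sum because it is diagonal. Moreover
\[
\sum(b_J-b_I)_+^2\,p_{IJ}^2=\tfrac12|Bp-pB|^2=|Z|^2 .
\]
Therefore
\[
\partial_t\zeta\ge\frac1t|Z|^2-4|\bT||Z|\ge\frac1{2t}|Z|^2-8t|\bT|^2 .
\]
Dividing by $16$, integrating, and adding (\ref{f:mainpart}) proves the theorem.
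\end{proof}

\section{Rigidity and classification results}\label{s:rigid}

\subsection{Convergence}

\begin{defn}\label{d:conv}
Let $\EE_\infty$ be a transitive Lie algebroid over a connected manifold $M_\infty$. Solutions $(\bar g_i,H_i)$ on $\EE$ \emph{converge} to $(\bar g_\infty,H_\infty)$ on $\EE_\infty$ if there are
\begin{enumerate}
\item open sets $U_i$ exhausting $M_\infty$, and diffeomorphisms of $U_i$ onto open subsets of $M$,
\item vector bundle isomorphisms from $\EE_\infty|_{U_i}$ into $\EE$ which cover these maps and intertwine the anchors,
\end{enumerate}
such that the pulled back brackets, metrics and three-forms converge smoothly on compact subsets of space-time.
\end{defn}

Isomorphisms of principal bundles, as used in \cite[Definition 5.1]{GS1}, give the case in which the brackets are independent of $i$. In general the fiber of $\fG_\infty$ is a limit of Lie algebras isomorphic to $\fg$, so it is nilpotent if $\fg$ is. For $s_i\to\infty$, the \emph{time translates} are $(\bar g,H)(s_i+t)$ with $t\in\mathbb R$, and the \emph{blowdowns} are $s_i^{-1}(\bar g,H)(s_it)$ with $t>0$.

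\subsection{Solitons with nilpotent symmetry}

The following lemma serves for both kinds of limit, and $M$ need not be compact in it. We write $\Delta_f=\Delta_g-\N f\cdot\N$.

\begin{lemma}\label{l:nil}
Suppose $\fG$ is nilpotent. Let $B=1\oplus B|_\fD\oplus(-1)$ be symmetric for $\bG$ and skew for the pairing, and suppose that $B|_\fD$ has constant eigenvalues in $(-1,1)$. Assume $\TT=0$ and $\bS=-\frac\kappa2B$ for a constant $\kappa\ge0$. Then $h=0$, $\Phi=0$, $D$ is flat and $DB=0$.

In a parallel trivialization $\gamma$ is a map into $X_B$. Let $\tau_f$ be its weighted tension field and $\en=|d\gamma|^2$. Define $a$, and $\beta$ up to a constant, from the eigenspaces of $B|_\fD$. Then
\begin{gather}
\Rc_g+\N^2f+\tfrac\kappa2g=\gamma^*g_X,\qquad 2\tau_f=\N(V+\kappa\beta),\label{f:EL}\\
\Delta_f(\beta\circ\gamma)=\kappa a-V,\qquad\Delta_f\en\ge2|\gamma^*g_X|^2-\kappa\en .\label{f:Bochner}
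\end{gather}
\end{lemma}

\begin{proof}
By (\ref{f:T}), $c_{IJK}=0$ unless $b_I+b_J+b_K=1$. The components of $h$ and $\Phi$ have total weight greater than $1$, so they vanish and $D$ is flat. The components with exactly one horizontal index show that $D$ preserves the eigenbundles of $B$. The components in $\fD$ show that $dV(B)=-V$ on $X_B$, since $V=\frac1{12}|c|^2$ for nilpotent $\fd$.

Vary $g$ and $\gamma$ in a small ball, keeping the splitting of $E$ and the density $m$ fixed. By (\ref{f:variations}), the variation of $\int(\RR-\kappa(f+\beta))\,m$ vanishes. By Corollary \ref{c:reduced}, the resulting Euler--Lagrange equations are (\ref{f:EL}).

On $X_B$ the function $\beta$ is affine and $\N\beta=2B$. Hence
\begin{equation}\label{f:gradients}
|\N\beta|^2=2a,\qquad g_X(\N V,\N\beta)=-2V,
\end{equation}
which gives the first formula in (\ref{f:Bochner}). Along any geodesic of $X$, $V$ is a sum of exponentials with nonnegative coefficients, so $V$ is convex. The weighted Bochner formula for a map into a nonpositively curved space gives
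\[
\tfrac12\Delta_f\en\ge(\N\tau_f,d\gamma)+(\Rc_g+\N^2f,\gamma^*g_X).
\]
The first term on the right equals $\frac12\tr_g\gamma^*\N^2(V+\kappa\beta)\ge0$, and (\ref{f:EL}) evaluates the second.
\end{proof}

\subsection{Energy functional case}

\begin{proof}[Proof of Theorem \ref{t:main}, part 1)]
The infimum $\lambda(t)$ of $\FF$ over densities of mass one is the lowest eigenvalue of $-4\Delta_g+\RR_0$. It is nondecreasing by Proposition \ref{p:F}. Since $M_\infty$ is compact, $\lambda_\infty(t)=\lim\lambda(s_i+t)$, and this is independent of $t$. Solve (\ref{f:conj}) on the limit, backward from the minimizer at a given time. Then $\FF$ is constant along this solution, so $\bS=0$. This is (\ref{f:steady}). For the minimizer we also have $\RR\equiv\lambda_\infty$.

From now on we work on the limit and omit the subscript. If $H=dw$ with $w$ invariant, then
\[
\int|H|^2m=3\int(w,d^*H+i_\theta H)\,m=0 .
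\]
So $H=0$, and $\RR=\tr S+\dv_m\theta=\dv_m\theta$. This function is constant and has integral zero, so it vanishes. The Bochner formula becomes $\frac12\dv_m\N|\theta|^2=|\N\theta|^2$, and integrating gives $\N\theta=0$. Therefore $\Rc=0$, and $|\theta|^2=-\dv_m\theta=0$.

Suppose also that $\GG$ is nilpotent, and let $B$ come from the canonical filtration of the limit. Since $\FF=0$ and $\bS=0$, (\ref{f:key}) gives $\QQ=0$, and hence $\TT=0$. By Proposition \ref{p:strict}, Lemma \ref{l:nil} applies with $\kappa=0$. Integrating (\ref{f:Bochner}) yields $V=0$ and $d\gamma=0$. Thus $\fG$ is abelian, $F=0$ and $DG=0$. Finally $df=\theta=0$, so $\Rc_g=0$ by (\ref{f:EL}).
\end{proof}

\subsection{Expander entropy case}

\begin{proof}[Proof of Theorem \ref{t:main}, part 2)]
\emph{Step 1: the infimum of the entropy converges.}
Write $m=u\,t^{-n/2}dV_g$. By Corollary \ref{c:reduced},
\begin{equation}\label{f:Wu}
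\WW_+=\int_M\big\{4t|\N\sqrt u|^2+\Pi u+u\log u\big\}\,t^{-n/2}dV_g,\qquad \Pi=t\RR_0-\beta+a\log t+\tfrac1{16}\zeta .
\end{equation}
Following \cite{FIN}, let $\mu(t)$ be the infimum of $\WW_+$ over densities of mass one. It is finite because $M$ is closed. It is nondecreasing by Theorem \ref{t:mono}, since (\ref{f:conj}) can be solved backward from any density.

By scale invariance, $\mu(s_it)$ is the corresponding infimum for the $i$-th blowdown at time $t$. We pull all objects back to $M_\infty$. The quantities $\RR_0$ and $|c|^2$ of the blowdowns converge locally uniformly. By (\ref{f:betabound}), their potentials $\Pi_i$ are therefore locally uniformly bounded above. Fix a nonzero $\chi\in C_c^\infty(M_\infty)$ and a time $t$, and let $\chi_i$ be the multiple of $\chi$ such that $\chi_i^2$ has mass one for the $i$-th blowdown. Testing (\ref{f:Wu}) with positive approximations of $\chi_i^2$ shows that $\mu(s_it)\le C$. Hence $\mu$ increases to a finite limit $\mu_\infty$.

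Choose a density at time $s_i^2$ with $\WW_+\le\mu_\infty+1/i$, and solve (\ref{f:conj}) backward from it. After rescaling we obtain solutions $m_i=u_i\,t^{-n/2}dV_{g_i}$ on $(0,s_i]$. Their entropy at time $t$ lies between $\mu(s_it)$ and $\mu_\infty+1/i$, so it tends to $\mu_\infty$. By Theorem \ref{t:mono}, for all $0<t_1<t_2$,
\begin{equation}\label{f:defect}
\int_{t_1}^{t_2}\!\!\int_M\big\{|\bT_i|^2+\QQ_i+|Z_i|^2\big\}\,m_i\,dt\to0 .
\end{equation}

\emph{Step 2: the densities have a positive limit.}
The $u_i$ are positive, have mass one, and solve linear parabolic equations whose coefficients converge smoothly on compact sets. By interior estimates, a subsequence converges smoothly on compact subsets of $M_\infty\times(0,\infty)$ to a solution $u_\infty\ge0$ of mass at most one.

Suppose that $u_\infty$ vanishes at some point at time $t$. By the strong maximum principle it vanishes on that whole time slice. So $u_i(\cdot,t)\to0$ uniformly on the support of $\chi$. We test (\ref{f:Wu}) at time $t$ with
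\[
u=(1-\varepsilon)u_i+\varepsilon\chi_i^2,\qquad 0<\varepsilon<1 .
\]
The first two terms of (\ref{f:Wu}) are convex in $u$. Off the support of $\chi$ we have $u\log u\le(1-\varepsilon)u_i\log u_i$. On the support, both $u_i\log u_i$ and $u\log u-\varepsilon\chi_i^2\log(\varepsilon\chi_i^2)$ tend to zero uniformly. Letting $i\to\infty$ gives
\[
\mu_\infty\le(1-\varepsilon)\mu_\infty+\varepsilon C+\varepsilon\log\varepsilon,
\]
with $C$ independent of $\varepsilon$. This is false for small $\varepsilon$. Hence $u_\infty>0$. It defines a density $m_\infty$ of finite mass, and with it a closed form $\theta$ and a tensor $\bS_\infty$.

\emph{Step 3: the limit is a soliton.}
We now know that $\bS_i\to\bS_\infty$ smoothly, and that the $m_i$ are locally uniformly bounded below. By (\ref{f:defect}), in $L^2_{\mathrm{loc}}(M_\infty\times(0,\infty))$,
\[
B_i\to B_\infty:=-2t\,\bS_\infty,\qquad \TT_i\to0,\qquad Z_i\to0 .
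\]
The smooth endomorphism $B_\infty$ thus has the same constant eigenvalues as the $B_i$. It equals $1$ on $TM_\infty$ and $-1$ on $T^*M_\infty$, and it preserves $\EE^*_\infty$. For fixed sections $e,e'$, the expression $\TT_i(e,e')$ is a linear first order differential operator applied to $B_i$, with smoothly converging coefficients. It therefore converges to $\TT_\infty(e,e')$ in the sense of distributions, and so $\TT_\infty=0$.

Since $B_\infty=-2tA(S,\sigma)$ preserves $\EE^*_\infty$, we have $\sigma=0$. Consequently
\[
1-B_\infty=\Lambda\oplus(2-\Lambda^*)\quad\text{on}\quad\EE_\infty\oplus\EE_\infty^*,
\]
where $\Lambda$ is symmetric, has values in $\fG_\infty$, and satisfies $-2tS=\bar g_\infty((1-\Lambda)\cdot,\cdot)$. These are the first two equations of (\ref{f:expander}). Finally, consider the equation $\TT_\infty(x,y)=0$ for $x,y\in\Gamma(\EE_\infty)$. Its $\EE_\infty$-component says that $\Lambda$ is a derivation, and its $\EE_\infty^*$-component is the last equation of (\ref{f:expander}).
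\end{proof}

\begin{rmk}\label{r:selfsimilar}
Realize the limit locally on a principal bundle. The bracket with invariant vector fields defines a flat connection on the vertical tangent bundle. The derivation property says that $\Lambda$ is closed as a one-form with values in this bundle. So there is locally a vertical vector field $Y$ with $[x,Y]=\Lambda x$ for all invariant $x$. Then $L_Y\bar g_\infty=2\bar g_\infty(\Lambda\cdot,\cdot)$ and $L_YH_\infty=2H_\infty$, and (\ref{f:expander}) gives
\[
\partial_t(\bar g_\infty,H_\infty)=\tfrac1t(\bar g_\infty,H_\infty)+L_{\theta-Y/2t}(\bar g_\infty,H_\infty).
\]
If $M_\infty$ is compact, the derivations $\ad\theta+\Lambda/2t$ integrate to automorphisms $\Psi_t$ of $\EE_\infty$ with $(\bar g_\infty,H_\infty)(t)=t\,\Psi_t^*(\bar g_\infty,H_\infty)(1)$.
\end{rmk}

To allow a noncompact base in Corollary \ref{c:main}, we use two elementary Liouville properties.

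\begin{lemma}\label{l:liouville}
Suppose $g$ is complete and $m=e^{-f}dV_g$ has finite mass.
\begin{enumerate}
\item[1)] If $Y$ is a bounded vector field with $\dv_mY\ge0$, then $\dv_mY=0$.
\item[2)] If $\varepsilon>0$ and $\Delta_fy\ge\varepsilon y^2$ wherever $y>0$, then $y\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take compactly supported cutoffs $\chi$ increasing to $1$, with $\sup|\N\chi|\to0$. For part 1), we have $\int\chi\dv_mY\,m\le\int|\N\chi||Y|\,m\to0$. For part 2), multiply by $\chi^6y_+$ and integrate by parts to obtain
\[
\varepsilon\int\chi^6y_+^3\,m\le9\int\chi^4y_+^2|\N\chi|^2\,m .
\]
By H\"older's inequality, $\int\chi^6y_+^3\,m\le(9/\varepsilon)^3\int|\N\chi|^6\,m\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
We omit the subscript $\infty$, and by scaling we may take $t=1$. By Step 3 and Proposition \ref{p:strict}, Lemma \ref{l:nil} applies with $\kappa=1$. The constant $a$ is that of the original flow, and so has the stated properties. In particular $F=0$, and the components of $H$ with two or three horizontal arguments vanish. If $n=0$, the statements below about derivatives along the base are vacuous.

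Since $|\gamma^*g_X|^2\ge\en^2/n$, formula (\ref{f:Bochner}) and part 2) of Lemma \ref{l:liouville} give $\en\le n/2$. Let $\ell$ be any of the functions $\beta$, $\log V$ (if $c\neq0$) and $\log\det(\gamma|_{\fG^*})$ on $X$. Each has bounded gradient, and the locally defined functions $\ell\circ\gamma$ have a globally defined differential. So part 1) of Lemma \ref{l:liouville} applies to the gradient of $\ell\circ\gamma$.

\emph{The fibers.} We claim that $V=a$ and $\N(V+\beta)=0$ along $\gamma$. If $a=0$, then $B|_\fD=0$, so $c=0$ by (\ref{f:T}), and the claim is clear. Let $a>0$. If $c=0$, then $\Delta_f(\beta\circ\gamma)=a$, contrary to Lemma \ref{l:liouville}. Hence $V>0$. The function $\log V$ is convex on $X$, being the logarithm of a sum of exponentials along each geodesic. Put $\psi=\beta+a\log V$. By (\ref{f:gradients}), on $X_B$,
\[
g_X(\N\psi,\N\beta)=0,\qquad\N(V+\beta)=\tfrac Va\N\psi+\big(1-\tfrac Va\big)\N\beta .
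\]
By (\ref{f:EL}) it follows that $\Delta_f(\psi\circ\gamma)\ge\frac V{2a}|\N\psi|^2$, so $\N\psi=0$ along $\gamma$. The function $y=\log(V/a)$ on $M$ therefore satisfies $dy=-d(\beta\circ\gamma)/a$, and (\ref{f:Bochner}) gives $\Delta_fy=e^y-1$. Applying Lemma \ref{l:liouville} to $(\arctan y)\N y$ gives $y=0$. This proves the claim, and also shows that $\tau_f=0$.

Now apply (\ref{f:variations}) to a single fiber, with a point as base. There $\theta=0$ and $\RR=-V$. So $\N(V+\beta)=0$ says that the tensor $\bS$ of the fiber is $-\frac12B|_\fD$. This proves part 3).

\emph{The potential.} Take the weighted divergence of the first equation in (\ref{f:EL}). Using $\tau_f=0$ and the contracted Bianchi identity, we find that $R_g+2\Delta_g f-|\N f|^2-f-\en$ is constant. The trace of the same equation is $R_g+\Delta_g f+\frac n2=\en$. After adding a constant to $f$, we therefore have $\Delta_ff=f$.

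Put $y=\Delta_g f=f+|\N f|^2$. Since $\Rc_g+\N^2f\ge-\frac12g$, the Bochner formula gives
\[
\Delta_fy\ge f+2|\N^2f|^2+2|\N f|^2-|\N f|^2\ge y+\tfrac2ny^2 .
\]
By Lemma \ref{l:liouville} we get $y\le0$, that is, $|\N f|^2\le-f$. The vector field $Y=-\N f/\sqrt{1-f}$ is then bounded, and $\dv_mY\ge-f/(2\sqrt{1-f})\ge0$. Hence $f=0$. Thus $M$ has finite volume and $\gamma$ is harmonic.

\emph{The torsion.} The subbundle $\fG^*\subset\fD$ is parallel. Let $p$ now denote the orthogonal projection of $\fD$ onto it, and let $\ell=\log\det(\gamma|_{\fG^*})$. Then $d\ell(A)=\tr(pA)$ and $\N^2\ell(A,A)=|pA(1-p)|^2$. For $A=\gamma^{-1}D_x\gamma$, the block $pA(1-p)$ is $H(x,\cdot,\cdot)|_\fG$ up to sign. Since $\gamma$ is harmonic,
\[
\Delta_g(\ell\circ\gamma)=\sum_\alpha\big|H(x_\alpha,\cdot,\cdot)|_\fG\big|^2 ,
\]
and this vanishes by Lemma \ref{l:liouville}. So $H$ is purely vertical, and $D$ preserves the splitting $\fD=\fG\oplus\fG^*$. Now $Dc=0$ gives $DH=0$, which proves part 1). Since $\gamma=G\oplus G^{-1}$, the equations (\ref{f:EL}) reduce to (\ref{f:HE}).

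Finally, if $\fG$ has a parallel volume density, then $y=\log\det G$ is a globally defined harmonic function with bounded gradient. Applying Lemma \ref{l:liouville} to $(\arctan y)\N y$ shows that it is constant.
\end{proof}

\end{document}
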